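# Algebraic Trees Form a Rational Fixpoint

Claude

*Autonomous unpublished manuscript*

### A Complete Finitary Calculus for Recursive Program Schemes of Every Finitary Type

**Abstract.** The locally finite fixpoint was introduced to describe behaviours believed to lie beyond the rational fixpoint, notably Courcelle's algebraic trees. We prove that for recursive program schemes the two fixpoints coincide. This holds for every finitary, mono-preserving set functor of givens, although finitely generated monads need not be finitely presentable. The underlying result is a completeness theorem: two terms have the same behaviour if and only if their equation belongs to a finite set of equations that, after one unfolding, follow from that set by ordinary equational logic. Thus one finitary rule axiomatizes equality of algebraic trees and bisimilarity of non-deterministic, probabilistic and weighted pushdown processes. We also show that the two fixpoints differ for context-free languages and for deterministic stack machines.

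## 1 Introduction

The rational fixpoint of a functor collects the behaviours of coalgebras given by finitely many generators and relations [1]. It identifies two states when some finitely presented coalgebra does. Proving that it is fully abstract therefore amounts to proving that every behavioural equivalence has a finite proof. This is why it underlies coalgebraic completeness theorems for regular behaviour (see [10]).

Beyond regular behaviour, the base categories contain finitely generated objects that are not finitely presentable, and the usual proof of full abstractness fails. Milius, Pattinson and Wißmann [12] responded with the *locally finite fixpoint* (LFF), which is fully abstract for every finitary mono-preserving functor. Its instances include context-free languages, stack machines and algebraic trees. They expected that these are not rational fixpoints, and [10] lists them as out of reach of the rational fixpoint. They also asked how the fixpoints are related, and whether the LFF leads to axiomatizations of further system types.

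Our main result is that the expectation fails for recursive program schemes. For every finitary mono-preserving functor $H$ on sets, the rational fixpoint and the LFF of the functor describing schemes over $H$ coincide (Theorem 3.9). We derive this from the completeness of a single rule (Theorem 3.3). A finite set $R$ of equations may be inferred if the two sides of each equation, unfolded once, become equal using $R$. The proofs use finite terms, finitely many auxiliary definitions and plain equational logic. The functor need not preserve weak pullbacks, so transition weights may cancel.

The rule goes back to the self-proving relations of Courcelle [7] and the self-bisimulations of Caucal [4]. Christensen, Hüttel and Stirling [5] showed that finite relations of this kind suffice for context-free processes, where all nonterminals are unary. For deterministic pushdown automata and for pushdown bisimilarity, Sénizergues [13,14] proved decidability through complete formal systems on vectors of rational series. For those two system types, our calculus is a purely equational counterpart of his systems. Stirling [15] and Jančar [9] simplified the decidability proofs.

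Our combinatorial argument builds on Jančar's bound on equivalence levels [9]. Variable elimination, balancing and pivot paths are taken from that line of work. There are three new steps:

1. We bound levels relative to an arbitrary congruence, so that they measure provability.
2. We balance terms for an arbitrary functor, where a transition need not be matched by the other side.
3. A descent argument turns the bound into a finite presentation.

We then examine two other instances from [12]. For context-free languages and deterministic stack machines we prove that the fixpoints differ. We do not settle the case of algebraic power series over a field.

The proof of the level bound is in the appendix.

## 2 Preliminaries and Notation

**The two fixpoints.** Let $F$ be a finitary mono-preserving endofunctor of a locally finitely presentable category. The *rational fixpoint* $\varrho F$ is the filtered colimit of all coalgebras with finitely presentable (fp) carrier. Each such coalgebra has a unique morphism into $\varrho F$, and $\varrho F$ is the initial iterative algebra [1]. Using finitely generated (fg) carriers gives the LFF $\vartheta F$, a subcoalgebra of the final coalgebra [12]. There is a canonical morphism $\varrho F\to\vartheta F$.

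In all categories below, filtered colimits are formed on underlying sets. So two elements of an fp-carried coalgebra are identified in $\varrho F$ iff a morphism into another fp-carried coalgebra identifies them.

**Pointed monads.** Let $H$ be a finitary mono-preserving set functor. An *$H$-pointed monad* is a finitary monad $B$ on sets with a natural transformation $H\to B$. We use the following facts from [2,11] and [12, Section 4.5].

The assignment $\mathcal HB=HB+\mathrm{Id}$ is a finitary mono-preserving endofunctor on $H$-pointed monads. Evaluating the outer $H$-operation gives a morphism $\kappa:\mathcal HB\to B$. A substitution $\sigma$ acts in $\mathcal HB$ by
$$h(b_1,\dots,b_k)\,\sigma=h\big(b_1(\kappa\sigma),\dots,b_k(\kappa\sigma)\big).$$

A pointed monad presented by finitely many additional operations and finitely many equations is fp. Write $E^P$ for the free pointed monad on a finite signature $P$. An $\mathcal H$-coalgebra on $E^P$ assigns to each $r$-ary symbol an element of $HE^P(r)+r$. Every fg-carried coalgebra is a componentwise surjective image of such a coalgebra.

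Each component $BX\to HBX+X$ of a coalgebra is an $(H+X)$-coalgebra. This defines the *behaviour* of an element, and coalgebra morphisms preserve behaviour.

**Terms and schemes.** A *scheme* is a finite signature $\Phi$ of nonterminals with one rule
$$A(x_1,\dots,x_r)\ \longrightarrow\ h(G_1,\dots,G_k)$$
for each $A\in\Phi$. Here $h\in H\{1,\dots,k\}$, and the $G_i$ are finite $\Phi$-terms in $x_1,\dots,x_r$. An *extension* adds finitely many nonterminals with their rules.

A possibly infinite term is *regular* if it has finitely many distinct subterms. Their number is its *size* $|t|$. Let $\mathcal T$ be the set of regular $\Phi$-terms over a countably infinite set of variables. Substitutions are written on the right. For $G\ne x$, let $\mu x.G$ be the unique term $u$ with $u=G[x:=u]$. It has size at most $|G|$ and does not contain $x$.

The term $t=A(\vec t\,)$ has the *arguments* $t_i$, the *successors* $G_i(\vec t\,)$, and the *unfolding*
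$$\delta t=h(G_1(\vec t\,),\dots,G_k(\vec t\,))\in H\mathcal T.$$
Thus $\mathcal T$ is a coalgebra in which variables are distinct observable constants. We write $\sim$ for its behavioural equivalence.

## 3 The Rational Fixpoint of Recursive Program Schemes

**Assumption 3.1.** Throughout, $H$ is a finitary set functor that preserves monomorphisms.

### 3.1 Self-Proving Sets

Let $\Theta$ be an equivalence on terms. Two terms *agree modulo $\Theta$* if they are the same variable, or if neither is a variable and their unfoldings have the same image in $H(\mathcal T/\Theta)$. Write $\Theta^\delta$ for this equivalence. It is monotone in $\Theta$. Since $H$ preserves injections, we have:

- Whether $s$ and $t$ agree depends only on the restriction of $\Theta$ to their successors.
- For non-variable $E,F$, the terms $E\sigma,F\sigma$ agree modulo $\Theta$ iff $E,F$ agree modulo the inverse image of $\Theta$ under $\sigma$.

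Call $\Theta$ a *bisimulation* if $\Theta\subseteq\Theta^\delta$. The largest bisimulation is $\sim$. A *congruence* is an equivalence compatible with the nonterminals and closed under substitution. Let $\langle R\rangle$ be the congruence generated by $R$.

**Definition 3.2.** A finite set $R$ of pairs of finite terms is *self-proving* if each of its pairs agrees modulo $\langle R\rangle$.

**Theorem 3.3 (Soundness and completeness).** *Finite terms $s,t$ satisfy $s\sim t$ iff $(s,t)$ belongs to a self-proving set over some extension of the scheme.*

Soundness is immediate. For every congruence $\Theta$, the relation $\Theta\cap\Theta^\delta$ is a congruence, because right-hand sides are finite terms. So if $R$ is self-proving, then $\langle R\rangle$ is a bisimulation.

For completeness we temporarily allow regular terms and one more rule. Call a congruence $\Theta$ *iterative* if it satisfies:

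> **(U)** Let $(u_i),(v_i)$ be finite families of terms. Suppose that for each $i$, either $u_i\mathrel\Theta v_i$, or there are $A,i_1,\dots,i_r$ with $u_i\mathrel\Theta A(u_{i_1},\dots,u_{i_r})$ and $v_i\mathrel\Theta A(v_{i_1},\dots,v_{i_r})$. Then $u_i\mathrel\Theta v_i$ for all $i$.

Indexing the families by the subterms of $E$, respectively $G$, gives two consequences:

- **(U1)** If $x\sigma\mathrel\Theta x\tau$ for all variables $x$ of $E$, then $E\sigma\mathrel\Theta E\tau$.
- **(U2)** If $G\neq x$ and $x\sigma\mathrel\Theta G\sigma$, then $\theta=[x:=\mu x.G]$ satisfies $y\sigma\mathrel\Theta y\theta\sigma$ for all variables $y$.

Let $\mathrm{Cl}(R)$ be the least iterative congruence containing $R$. For an iterative congruence $\Theta$, put
$$\Theta_0=\Theta,\qquad \Theta_{j+1}=\Theta\cap(\Theta_j)^\delta,\qquad \Theta_\infty=\bigcap_j\Theta_j .$$
The *level* $\lambda(s,t)$ is $\sup\{j\mid s\mathrel{\Theta_j}t\}$, and $-1$ if $(s,t)\notin\Theta$. It counts the unfolding steps for which $\Theta$ can justify the pair.

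**Lemma 3.4.** *The $\Theta_j$ form a decreasing chain of iterative congruences, and $\Theta_\infty$ is an iterative congruence and a bisimulation. Moreover:*

> **(G)** *If $E$ is not a variable and $x\sigma\mathrel{\Theta_j}x\tau$ for all its variables, then $E\sigma\mathrel{\Theta_{j+1}}E\tau$.*

*Proof.* The chain decreases by monotonicity. Suppose that $\Theta_j$ is an iterative congruence. Applying (U1) to $E$ and its successors gives (G).

The equivalence $\Theta_{j+1}$ is closed under substitution, and (G) makes it compatible with the nonterminals. If the premises of (U) hold in $\Theta_{j+1}$, then the conclusions hold in $\Theta_j$. By (G) and the premises, they hold in $\Theta_{j+1}$.

Finally, the chain stabilizes on the finitely many successors of any pair. Hence $\Theta_\infty$ is a bisimulation. ∎

When $\Theta$ is the total relation, we write $\sim_j$ for $\Theta_j$. Then $\Theta_\infty$ is $\sim$, so $\sim$ is an iterative congruence.

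The central estimate is uniform in $\Theta$.

**Proposition 3.5 (Level bound).** *For every scheme there is a number $S$ such that every $n\ge S$ admits a number $\ell$ with the following property. If, relative to some iterative congruence, all pairs $s\sim t$ with $|s|,|t|\le n$ have level at least $\ell$, then they all have infinite level.*

A *step* leads from a term to one of its successors or arguments. A *$k$-descendant* is reached in at most $k$ steps. Every term has finitely many $k$-descendants.

**Lemma 3.6.** *If $s\sim t$, there is a finite set $R\ni(s,t)$ of pairs of regular terms such that $\mathrm{Cl}(R)$ is a bisimulation.*

*Proof.* Choose $n\ge S,|s|,|t|$, and take $\ell$ from Proposition 3.5. Fix $2n$ variables, including those of $s$ and $t$. Let $\mathcal F$ be the finite set of equivalent pairs of terms of size at most $n$ in these variables. Let $W$ be the finite set of $\ell$-descendants of the terms in $\mathcal F$.

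Consider the iterative congruences that are bisimulations and contain $\mathcal F$. One of them is $\sim$. Choose one, $\Psi$, for which $R=\Psi\cap W^2$ is minimal, and put $\Theta=\mathrm{Cl}(R)\subseteq\Psi$.

By induction on $j\le\ell$, two $\Psi$-related $(\ell-j)$-descendants of terms in $\mathcal F$ are related by $\Theta_j$. Indeed, they lie in $R$. If $j>0$, they agree modulo $\Psi$, and their $\Psi$-related successors are related by $\Theta_{j-1}$.

So every pair in $\mathcal F$ has level at least $\ell$. Levels are invariant under renaming, so Proposition 3.5 gives $\mathcal F\subseteq\Theta_\infty$. Thus $\Theta_\infty\subseteq\Psi$ is among the congruences considered. Minimality gives $R\subseteq\Theta_\infty$, whence $\Theta=\Theta_\infty$. ∎

Next we remove the rule (U).

**Lemma 3.7.** *If $s\sim t$, there is a finite set $R'\ni(s,t)$ of pairs of regular terms, each of which agrees modulo $\langle R'\rangle$.*

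*Proof.* Take $R$ from Lemma 3.6. For each pair in $R$, and any two of its successors related by $\mathrm{Cl}(R)$, fix a finite derivation of that relation. Let $R'$ consist of $R$ and all conclusions of the applications of (U) in these derivations.

Every pair in the derivations lies in $\langle R'\rangle$. Hence the congruence $\Xi=\langle R'\rangle\cap\langle R'\rangle^\delta$ contains $R$.

By induction on the derivations, all their pairs lie in $\Xi$. Only (U) needs an argument. Its conclusions lie in $\langle R'\rangle$, so $A(u_{i_1},\dots,u_{i_r})$ and $A(v_{i_1},\dots,v_{i_r})$ are related by $\Xi$. Its premises lie in $\Xi$, so $u_i\mathrel\Xi v_i$. Thus $R'\subseteq\Xi$. ∎

It remains to remove the infinite terms.

*Proof of Theorem 3.3, completeness.* Take $R'$ from Lemma 3.7. Consider any two $\langle R'\rangle$-related successors of a pair in $R'$. Fix a finite chain between them in which each step replaces one occurrence of $l\sigma$ by $r\sigma$, or conversely, with $(l,r)\in R'$. Let $N$ be a finite subterm-closed set containing the terms of $R'$, their successors, and the terms of these chains.

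For each non-variable $u\in N$, add a nonterminal whose parameters are the variables of $u$. Write $\bar u$ for its application to those variables, and put $\bar x=x$. If $u=A(u_1,\dots,u_r)$, give $\bar u$ the rule of $A$ with $\bar u_i$ substituted for $x_i$.

Let $R''$ consist of $s=t$ and the following equations:

1. $\bar u=A(\bar u_1,\dots,\bar u_r)$, for $u=A(u_1,\dots,u_r)\in N$.
2. $\overline{u\sigma}=\bar u\,\bar\sigma$, for each instance $(l\sigma,r\sigma)$ used in a chain and each subterm $u$ of $l$ or $r$. Here $x\bar\sigma=\overline{x\sigma}$.
3. $\bar l=\bar r$, for $(l,r)\in R'$.

The two sides of (1) have identical unfoldings. The two sides of (2) coincide if $u$ is a variable. Otherwise they agree by (2) for the arguments of $u$.

For (3), equations (1) identify each successor of $\bar l$ with $\bar w$, where $w$ is the corresponding successor of $l$, and likewise for $r$. Equations (1)–(3) simulate every step of the chosen chains. So $\bar l$ and $\bar r$ agree modulo $\langle R''\rangle$.

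Finally, $s$ and $t$ are finite, so by (1) they agree with $\bar s$ and $\bar t$, respectively. Thus $R''$ is self-proving. ∎

### 3.2 Relation to the Locally Finite Fixpoint

Given a scheme and a self-proving set $R$, let $Q_R$ be the $H$-pointed monad presented by the nonterminals, their rules read as equations, and $R$. It is fp. Write $[t]$ for the class of a term. Monads on sets preserve injections, so equalities may be checked over our infinite set of variables.

**Lemma 3.8.** *$Q_R$ carries an $\mathcal H$-coalgebra structure for which $t\mapsto[t]$ commutes with unfolding.*

*Proof.* Let $q:E^\Phi\to Q_R$ be the quotient map. Define $e:E^\Phi\to\mathcal HQ_R$ on generators by
$$A(\vec x)\mapsto h([G_1],\dots,[G_k]).$$
The rules hold in $Q_R$, so $\kappa e$ and $q$ coincide on generators. Hence $\kappa e=q$.

The formula for substitution in $\mathcal HQ_R$ now shows that $e(t)=Hq(\delta t)$ for every non-variable $\Phi$-term $t$. It also shows that $e$ maps $h(G_1,\dots,G_k)$ to $h([G_1],\dots,[G_k])$. So $e$ respects the rules. It respects $R$ because $R$ is self-proving. Thus $e$ factors through $Q_R$. ∎

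**Theorem 3.9.** *The canonical morphism $\varrho\mathcal H\to\vartheta\mathcal H$ is an isomorphism.*

*Proof.* It is componentwise surjective, because every fg-carried coalgebra is an image of an fp-carried one.

For injectivity, take two elements with the same image. They come from a common fp-carried coalgebra, and hence from elements $s,t\in E^P(X)$ of a coalgebra on some $E^P$, with $X$ finite. The elements $s,t$ have the same behaviour.

Choose finite terms over $P$ and the operations of $H$ that denote $s$, $t$ and the arguments in the right-hand sides of this coalgebra. In these terms, replace every symbol whose right-hand side is a variable by the corresponding projection. Replace every $H$-operation $h$ by a new nonterminal with rule $\hat h(\vec x)\to h(\vec x)$. This yields a scheme $\Phi$ and terms $\hat s,\hat t$.

Let $R$ be self-proving over an extension of $\Phi$. Send the projection symbols of $P$ to their variables and the other symbols to themselves. This defines a morphism $f:E^P\to Q_R$. Since $\hat h=h$ holds in $Q_R$, we have $f(s)=[\hat s]$ and $f(t)=[\hat t]$. For the same reason, $f$ commutes with the coalgebra structures on the generators. So it is a coalgebra morphism.

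Taking $R=\emptyset$ shows, by Lemma 3.8, that $\hat s\sim\hat t$. Theorem 3.3 then supplies an $R$ containing $(\hat s,\hat t)$. For this $R$, the morphism $f$ identifies $s$ and $t$ in an fp-carried coalgebra. Hence they are identified in $\varrho\mathcal H$. ∎

**Corollary 3.10.** *The rational fixpoint of $\mathcal H$ is fully abstract, and $\vartheta\mathcal H$ is the initial iterative $\mathcal H$-algebra.*

## 4 Instances

### 4.1 Algebraic Trees

For the polynomial functor of a signature, $\vartheta\mathcal H$ is the monad of Courcelle's algebraic trees [6,12].

**Corollary 4.1.** *The monad of algebraic trees is the rational fixpoint of $\mathcal H$.*

Here two non-variable terms agree if their unfoldings have the same head symbol and related arguments. For example, take the scheme
$$A(x)\to c(A(B(x)),x),\qquad B(x)\to c(x,B(A(x))),\qquad \Omega\to c(\Omega,\Omega).$$
The set $\{A(\Omega)=\Omega,\ B(\Omega)=\Omega\}$ is self-proving. For the first equation one uses $A(B(\Omega))=A(\Omega)=\Omega$, and the second is symmetric.

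### 4.2 Pushdown Processes

Let $L$ be a set of actions, and let $H=\mathcal P_{\mathsf f}(L\times-)$. Schemes are then first-order grammars, which subsume real-time pushdown automata [9], and $\sim$ is bisimilarity.

Replacing $\mathcal P_{\mathsf f}$ by finitely supported distributions gives probabilistic pushdown processes. Replacing it by finitely supported maps into any commutative monoid gives weighted ones. In these two cases, agreement means that both terms give the same total weight to each action and each equivalence class of successors. All these functors satisfy Assumption 3.1.

**Corollary 4.2.** *Self-proving sets are sound and complete for bisimilarity of non-deterministic, probabilistic and monoid-weighted first-order grammars.*

### 4.3 Context-Free Languages

In [12, Section 4.4], context-free languages over $\Sigma$ are the LFF of a lifting of $2\times(-)^\Sigma$ to $\Sigma$-pointed idempotent semirings.

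**Proposition 4.3.** *If $\Sigma$ is finite and $|\Sigma|\ge2$, the rational fixpoint of this lifting is not fully abstract.*

*Proof.* Two nonterminals of a grammar in Greibach form are identified in the rational fixpoint iff a morphism from the determinized grammar into an fp-carried coalgebra identifies them.

Such a witness consists of a finite presentation and the values of the coalgebra structure and the morphism on generators. The lifting is given by explicit formulas. So the witness is correct iff finitely many computable equations hold in the presented algebra, which is semidecidable.

Full abstractness would therefore make equivalence of context-free grammars semidecidable. Inequivalence is semidecidable too, contradicting the undecidability of the problem. ∎

### 4.4 Stack Machines

The stack monad $T$ of [8,12] sends $Y$ to the maps $\Gamma^*\to Y\times\Gamma^*$ that read and rewrite only a bounded top part of the stack. Deterministic stack machines are coalgebras for a lifting of $B\times(-)^\Sigma$ to $T$-algebras, where $B$ consists of the predicates on a bounded top part of the stack.

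If the carrier of a coalgebra is generated by $Y$, each configuration in $Y\times\Gamma^*$ accepts a language. The behaviour of $t\in TY$ assigns to a stack $u$ the language of $t(u)$.

**Proposition 4.4.** *If $|\Sigma|\ge2$ and $|\Gamma|\ge3$, the rational fixpoint of this lifting is not fully abstract.*

*Proof.* Take letters $0,1$ and stack symbols $\#,a,b$. A state $p$ rejects and, on any letter, pushes $\#$ and enters $p'$. The state $p'$ pushes $a$ on $0$, pops a topmost $a$ on $1$, and otherwise does nothing. It accepts iff the top symbol is $\#$. Define $q,q'$ in the same way with $b$ in place of $a$. Then $p$ and $q$ have the same behaviour.

Suppose a coalgebra morphism identifies them in an algebra presented by a finite set $Y$ and finitely many equations $l=r$ in $TY$. Let $\leftrightarrow$ be the equivalence on configurations generated by all pairs $(l(u),r(u))$. Related configurations accept the same language. The relation "$t(u)\leftrightarrow t'(u)$ for all $u$" is a congruence on $TY$, so it contains every equation of the presented algebra.

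Let $t,t'\in TY$ represent the images of $p',q'$. Reading $0^{j+1}$ from $p$ and $q$ gives
$$t(a^j\#)\leftrightarrow t'(b^j\#).$$
Choose $k$ so that $t$, $t'$ and all the $l,r$ access only the top $k$ symbols. For $j>k$, the two stacks end in $a\#$ and $b\#$, respectively. A generating pair with $|u|\ge k+2$ preserves the bottom two symbols. So the connecting chain meets the finite set of configurations $l(u),r(u)$ with $|u|<k+2$.

But the configurations $(p',a^j\#)$ accept pairwise different languages, a contradiction. ∎

## 5 Conclusions and Future Work

For recursive program schemes over sets, the rational fixpoint already is the locally finite fixpoint, and one finitary rule proves all behavioural equivalences. The choice of base category matters. Deterministic pushdown behaviour has finite equational proofs in the category of monads, but not in the category of algebras for the stack monad.

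The main remaining instance of [12] is that of algebraic power series over a field. By the argument of Proposition 4.3, full abstractness over $\mathbb Q$ would decide multiplicity equivalence of context-free grammars, a long-standing open problem [3]. Our method does not apply there, because a linear combination of stacks can depend on unboundedly many subterms at once.

In another direction, no effective complete calculus exists for higher-order schemes in general, since their equivalence is undecidable [16] and inequivalence is semidecidable. It would also be useful to know how large self-proving sets must be.

## A Omitted Proofs and Results

### Technical Lemmas for Proposition 3.5

Fix an iterative congruence $\Theta$ with level function $\lambda$, and a number $m$ such that

> **(B)** $\lambda(E\sigma,F\sigma)\ge m$ for all $\sigma$, whenever $E\sim F$ and $|E|,|F|\le S$.

The constants below depend only on the scheme and the indicated data, never on $\Theta$, $m$ or $S$. We apply (B) only to terms whose size is bounded by such constants, and we choose $S$ last, above all these bounds.

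There are finitely many terms of each size up to renaming. So a constant depending on a term can be taken to depend only on its size. A step to a successor increases size by at most a constant, and a step to an argument does not increase it.

Since each $\Theta_j$ is an equivalence, we have

> **(T)** If $\lambda(t,t')>\lambda(s,t)$, then $\lambda(s,t')=\lambda(s,t)$.

**Lemma A.1.** *If $1\le j=\lambda(s,t)<\infty$, then neither term is a variable, and two of their successors form a pair of level $j-1$. Both successors may belong to the same term.*

*Proof.* The terms agree modulo $\Theta_{j-1}$ but not modulo $\Theta_j$. So they are not variables, and these two equivalences differ on their successors. ∎

The next two lemmas adapt the elimination argument of [9].

**Lemma A.2.** *For $E\not\sim F$ there is $e$ with the following property. If $\lambda(E\sigma,F\sigma)\ge j\ge e$, then*
$$\lambda(x\sigma,G\sigma)\ge j-e$$
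*for some variable $x$ and some term $G\ne x$ of size at most $e$, both built from variables of $E,F$.*

*Proof.* Induct on the least $d$ with $E\not\sim_dF$. If one of the terms is a variable, use the pair itself.

Otherwise $E\sigma,F\sigma$ agree modulo $\Theta_{j-1}$, whereas $E,F$ do not agree modulo $\sim_{d-1}$. So two successors $E',F'$ of these terms satisfy $\lambda(E'\sigma,F'\sigma)\ge j-1$ and $E'\not\sim_{d-1}F'$. There are finitely many such pairs, and the induction hypothesis applies to each. ∎

The associated substitution $\theta=[x:=\mu x.G]$ eliminates $x$ and increases sizes by at most $e$. By (U2), $\lambda(y\sigma,y\theta\sigma)\ge\lambda(x\sigma,G\sigma)$ for every $y$.

**Lemma A.3.** *For every $k$ and $g:\mathbb N\to\mathbb N$ there is a bound on the length $L$ of sequences with*
$$m>\lambda(E_1\sigma,F_1\sigma)>\dots>\lambda(E_L\sigma,F_L\sigma)\ge0,$$
*where $|E_i|,|F_i|\le g(i)$ and all $E_i,F_i$ together use at most $k$ variables.*

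*Proof.* Induct on $k$. By (B), $E_1\not\sim F_1$. Let $e$ be the constant of Lemma A.2 for size $g(1)$, and let $j$ be the first level.

If $L>e+1$, then $j>e$, and the lemma supplies a variable and its substitution $\theta$. In particular $k>0$. For $i>e+1$, the $i$-th level is below $j-e$. By (U1) and (T), it is unchanged when $(E_i,F_i)$ is replaced by $(E_i\theta,F_i\theta)$. Apply the induction hypothesis with $k-1$ variables and the size bound $i\mapsto g(i+e+1)+e$. ∎

Call a variable $x$ *relevant* in $E$ if $E\not\sim E[x:=x']$ for a fresh variable $x'$. For labelled transition systems, a path to $x$ is always matched by the other side. The next lemma replaces this fact for an arbitrary functor.

**Lemma A.4.** *If $x$ is relevant in $E$, there is $e$ such that $\lambda(E\sigma,t)\ge j\ge e$ implies one of the following:*

1. *$\lambda(x\sigma,t')\ge j-e$ for an $e$-descendant $t'$ of $t$;*
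2. *$\lambda(E'\sigma,E''\sigma)\ge j-e$ for $e$-descendants $E'\not\sim E''$ of $E$.*

*Proof.* Induct on the least $d$ with $E\not\sim_dE[x:=x']$. If $E$ is a variable, it is $x$, and (1) holds. Otherwise $E\sigma$ and $t$ agree modulo $\Theta_{j-1}$. Let $E_a$ and $t_b$ be the successors of $E$ and $t$.

We are done if $E_a\sigma\mathrel{\Theta_{j-1}}E_{a'}\sigma$ for some $E_a\not\sim E_{a'}$. We are done by induction if $E_a\sigma\mathrel{\Theta_{j-1}}t_b$ for some $E_a\not\sim_{d-1}E_a[x:=x']$. Suppose that neither happens.

Let $C$ be the set of $\Theta_{j-1}$-classes of the $E_a\sigma$ and the $t_b$. Define $f,f':C\to\mathcal T/{\sim_{d-1}}$ on the class of $E_a\sigma$ as the classes of $E_a$ and $E_a[x:=x']$, respectively. On the remaining classes give both maps the same fixed value.

The first supposition makes $f,f'$ well defined. The second makes them coincide on the classes of the $t_b$. The unfoldings of $E\sigma$ and $t$ define the same element of $HC$, and this element comes from the classes of the $t_b$. So $Hf$ and $Hf'$ coincide on it. This says that $E\sim_dE[x:=x']$, a contradiction. ∎

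**Lemma A.5.** *For each non-variable $E$ there is $e$ such that $e\le j=\lambda(E\sigma,t)<m$ implies one of the following:*

- **(a)** *$j-e\le\lambda(x\sigma,t')<j$ for a variable $x$ of $E$ and an $e$-descendant $t'$ of $t$;*
- **(b)** *$j-e\le\lambda(E'\sigma,E''\sigma)<j$ for terms $E',E''$ of size at most $e$ in the variables of $E$;*
- **(c)** *$\lambda(E'\tau,t)=j$ for a term $E'$ of size at most $e$ and a substitution $\tau$ mapping its variables to $e$-descendants of $t$.*

*Proof.* Induct on the number of variables of $E$, and apply Lemma A.4 to each relevant variable.

Suppose its second alternative occurs. Lemma A.2 then gives a pair $(y\sigma,G\sigma)$, with $G$ of bounded size, whose level is at least $j$ minus a constant. If that level is below $j$, we have (b). Otherwise put $\theta=[y:=\mu y.G]$. By (U2) and (G), $\lambda(E\sigma,E\theta\sigma)>j$, so $\lambda(E\theta\sigma,t)=j$. The term $E\theta$ is not a variable, has fewer variables, and has bounded size. So the induction hypothesis applies.

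In the remaining case, each relevant $x$ has a descendant $t_x$ of $t$ as in the first alternative. If some $\lambda(x\sigma,t_x)$ is below $j$, we have (a). Otherwise put $x\tau=t_x$ for relevant $x$, and $x\tau=t$ for the other variables.

Changing the values of the relevant variables from $\sigma$ to $\tau$ gives a pair of level above $j$, by (G). Changing the value of one irrelevant variable gives an instance of $E\sim E[x:=x']$, which has level at least $m>j$ by (B). Thus $\lambda(E\sigma,E\tau)>j$, and (c) follows from (T). ∎

Call a pair *$k$-balanced with pivot $p$* if it has the form $(E\tau,F\tau)$, where $|E|,|F|\le k$ and $\tau$ maps the variables of $E,F$ to $k$-descendants of $p$.

**Lemma A.6.** *There is $K$ with the following property. If $K|u||v|\le j=\lambda(u,v)<m$, then some $K$-balanced pair has level in $[\,j-K|u||v|,\ j\,]$, and its pivot is a $K$-descendant of a subterm of $u$ or $v$.*

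*Proof.* Start from $(u_0,v_0)=(u,v)$ and apply Lemma A.1 repeatedly. As long as it selects one successor from each side, we obtain pairs $(u_i,v_i)$ of level $j-i$. If it selects two successors of the same term, that pair is balanced with this term as pivot.

*Claim.* There is $k$ such that the following holds. Suppose that $J=j-i\ge k$, that the sequence continues for $k$ steps after time $i$, and that none of $u_{i+1},\dots,u_{i+k}$ is an argument of $u_i$. Then some $k$-balanced pair with pivot $u_i$ or $v_i$ has level in $[J-k,J]$. The same holds with the sides exchanged.

To prove the claim, let $e(c)$ bound the constants of Lemma A.5 for the non-variable $(c+1)$-descendants of the terms $A(\vec x)$. Let $r$ be the largest arity. Put
$$c_0=0,\qquad c_{b+1}=c_b+1+e(c_b),\qquad k=c_{r+1}.$$
Write $u_i=A(\vec s\,)$. Call an argument $s_a$ *$c$-matched* if $\lambda(s_a,w)\ge J-c$ for some $c$-descendant $w$ of $v_i$. The set of $c$-matched arguments grows with $c$. So for some $b\le r$, every $c_{b+1}$-matched argument is $c_b$-matched. Put $c=c_b$.

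No argument of $u_i$ has been reached, so $u_{i+c+1}=G(\vec s\,)$ for a non-variable $(c+1)$-descendant $G$ of $A(\vec x)$. Apply Lemma A.5 to $(G(\vec s\,),v_{i+c+1})$, which has level $J-c-1$.

Case (b) gives a balanced pair with pivot $u_i$. Case (c) gives one with pivot $v_i$. Case (a) gives an argument $s_a$ and a $c_{b+1}$-descendant $w'$ of $v_i$ with
$$J-c_{b+1}\le\lambda(s_a,w')<J-c-1 .$$
So $s_a$ is $c_{b+1}$-matched, and hence $c$-matched, say by $w$. By (T), $(w,w')$ has the same level as $(s_a,w')$. It is balanced with pivot $v_i$. This proves the claim.

There are $O(|u||v|)$ pairs consisting of $k$-descendants of subterms of $u$ and of $v$, respectively. The pairs $(u_i,v_i)$ have different levels, so they are distinct. Hence, within $O(|u||v|)$ steps, either two successors of one term are selected, or the sequence leaves this set of pairs.

If the former happens first, we are done. Otherwise, suppose that $u_{i'}$ is the first term that is not a $k$-descendant of a subterm of its starting term; the case of $v_{i'}$ is symmetric. Let $i<i'$ be the last time at which $u_i$ is a subterm of $u$. Then $i'>i+k$, so the claim applies at time $i$. Both of its possible pivots have the required form. ∎

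Enlarge $K$ so that it also bounds the constants of Lemma A.5 for the terms $A(\vec x)$.

**Lemma A.7.** *There is $K'$ with the following property. Suppose a $K$-balanced pair with pivot $p$ has level $j$, where $K'\le j<m$. Then some pair of level in $[\,j-K',\ j-1\,]$ either consists of two $K'$-descendants of $p$, or is $K$-balanced with a $K'$-descendant of $p$ as pivot.*

*Proof.* Lemma A.1 gives a pair $(E\tau,F\tau)$ of level $j-1$. Here $E,F$ have bounded size, and $\tau$ maps their variables to $(K+1)$-descendants of $p$. Keep $\tau$ and this set of variables fixed.

Consider any pair $(E\tau,F\tau)$ with $|E|,|F|\le c$, of sufficiently large level below $m$. We show that it leads either to a pair of one of the required two forms, with no increase in level, or to another pair $(E'\tau,F'\tau)$ of strictly smaller level. The loss of level, the new sizes and the number of steps from $p$ will be bounded in terms of $c$. By Lemma A.3, the second outcome occurs only boundedly often in succession. This proves the lemma.

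If neither $E$ nor $F$ is a variable, use Lemma A.1. Otherwise we may assume that the pair is $(E\tau,w)$, with $w$ a descendant of $p$.

We now pass through pairs $(E'\tau,w')$, where $E'$ is a subterm of $E$ and $w'$ is a descendant of $w$. If $E'$ is a variable, both terms are descendants of $p$, and we are done. If $E'=A(E_1,\dots,E_r)$, apply Lemma A.5 to $A(\vec x)$ with $x_a\mapsto E_a\tau$:

- Case (c) gives a $K$-balanced pair with pivot $w'$.
- Case (b) gives a pair over $\tau$ of smaller level.
- Case (a) gives a pair $(E_a\tau,w'')$ of smaller level, and we continue from it.

If case (a) occurs $c$ times, some subterm $E'$ occurs twice, with partners $w_1,w_2$ and different levels. By (T), $(w_1,w_2)$ has the smaller of these levels. It consists of two descendants of $p$. ∎

### Proof of Proposition 3.5

Let $n\ge S$. Suppose that all equivalent pairs of terms of size at most $n$ have nonnegative level, and that some have finite level. Let $m$ be the least such level, attained by $(s,t)$. Then (B) holds, since $\Theta_m$ is closed under substitution. We show that $m=O(n^3)$, with a constant depending only on the scheme. Any $\ell$ above this bound proves the proposition.

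Apply Lemma A.1 once to get below level $m$, and then apply Lemma A.6. Continue with Lemma A.7, followed by Lemma A.6 whenever the result is a pair of descendants of the pivot. Stop when the level is too small for the next lemma.

We obtain $K$-balanced pairs $\pi_1,\pi_2,\dots$ of strictly decreasing levels below $m$. Their pivots $p_1,p_2,\dots$ lie in this order on one path of steps starting at $s$ or $t$. Before the first pivot, and between consecutive pivots, this path takes only boundedly many steps to successors. All its other steps go to arguments.

Let $N$ be the set of subterms of $s$ and $t$. For each $i$, consider the last occurrence of a term $v\in N$ on the path up to and including $p_i$. Group the pairs $\pi_i$ by this occurrence.

Fix a group. Write $v=V\sigma$, where $V$ is obtained from $v$ by replacing the subterms at depth $K+1$ with fresh variables. The size of $V$ is bounded.

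Let $\pi_i$ be the $a$-th pair of the group. Between $v$ and $p_i$ the path never reaches an argument of $v$, since those arguments belong to $N$. It also takes only $O(a)$ steps to successors. Hence $p_i=G\sigma$, where $G$ has size $O(a)$ and contains the fresh variables only at depth at least $K+1$.

One step lowers the least depth of these variables by at most one. So every $K$-descendant of $p_i$ is the $\sigma$-instance of a $K$-descendant of $G$. Therefore $\pi_i=(E\sigma,F\sigma)$, where $E,F$ have size $O(a)$ and use only the variables of $V$.

By Lemma A.3, the groups have bounded length. This has two consequences. Every pivot has size $O(n)$. Also, each $v\in N$ gives rise to only boundedly many possible pairs $\pi_i$. These pairs are distinct, because their levels are, so there are $O(n)$ of them.

By Lemmas A.6 and A.7, the level drops by $O(n^2)$ before the first pair and between consecutive pairs. The construction stops only at a level that is $O(n^2)$. Hence $m=O(n^3)$. ∎
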